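# Convex bandits meet compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bandit convex optimisation on the unit $\ell_p$ ball of $\mathbb R^d$, $2\le p\le\infty$, when the losses depend on only $s$ unknown coordinates. We give a polynomial-time algorithm with regret $\tilde O\big((s^{1-1/p}d^{1/p}+s^{3/2})\sqrt n\big)$ against an adaptive adversary, with no smoothness assumption. We prove a matching lower bound for $d\ge s^{1+p/2}$. In particular, the minimax regret on the Euclidean ball is $\tilde\Theta(\min\{n,\sqrt{sdn}\})$ for $s\le\sqrt d$. The case $p=\infty$ answers an open question of Wang, Du, Balakrishnan and Singh (2018).

## 1. Problem and results

Let $K=\{x\in\mathbb R^d:\|x\|_p\le1\}$ with $2\le p\le\infty$. Write $x_S$ for $x$ with the coordinates outside $S$ set to zero. An unknown set $S$ has size at most a known $s\le d$.

In round $t=1,\dots,n$, an adversary who sees the past chooses a convex $f_t:K\to[-1,1]$ with $f_t(x)=f_t(x_S)$. The learner plays $x_t\in K$ and observes $f_t(x_t)+\xi_t$, where $\xi_t$ is conditionally centred and 1-subgaussian. The regret is
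$$\mathrm{Reg}_n=\sup_{x\in K}\sum_{t=1}^n\big(f_t(x_t)-f_t(x)\big).$$

### Previous results

**Sparse linear losses.** Carpentier and Munos [6] obtained regret $\tilde O(s\sqrt n)$ on the Euclidean ball when the noise perturbs the parameter. With additive noise and a fixed linear loss, the known bounds are $\tilde O(\sqrt{sdn})$ in general [1] and $\tilde O(s\sqrt n)$ on the cube [11, Ch. 23].

**Sparse convex losses.** Wang et al. [14] considered a fixed smooth convex function on $\mathbb R^d$ with sparse gradients. They obtained optimisation error $n^{-1/4}$, or $n^{-1/3}$ with a Lipschitz Hessian, up to factors polynomial in $s$ and $\log d$. They asked whether $\mathrm{polylog}(d)\,n^{-1/2}$ is achievable under strong or weak sparsity [14, §7]. Later work [3, 5] uses different noise models. To our knowledge the question has remained open.

**General convex losses.** The best bound is $\tilde O(d^{3/2}\sqrt n)$, proved for stochastic losses in [10, 7] and recently for adversarial losses by Bakhtiari, Jamieson, Lattimore and Ratliff [2]; see also [9]. It does not benefit from sparsity. Rajaraman and Han [12] proved a lower bound of $\Omega(d^{4/3}\sqrt n)$ on the Euclidean ball for large $n$.

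### New results

**Theorem 1.** Let $\delta\in(0,1/2]$. There is an algorithm, running in time polynomial in $n$, $d$ and $\log(1/\delta)$, such that with probability at least $1-\delta$,
$$\mathrm{Reg}_n\le C\big(s^{1-1/p}d^{1/p}+s^{3/2}\big)\sqrt n\,\log^8(nd/\delta),$$
where $C$ is an absolute constant.

**Theorem 2.** For every algorithm there is a fixed $s$-sparse linear loss such that, with standard Gaussian noise,
$$\mathbb E\,\mathrm{Reg}_n\ge\tfrac1{24}\min\{n,\ s^{1-1/p}d^{1/p}\sqrt n\}.$$

So for $d\ge s^{1+p/2}$, adversarial convex losses are no harder than one fixed linear loss, up to logarithms.

**Theorem 3 (the question of [14]).** Let $f:\mathbb R^d\to\mathbb R$ be convex and differentiable, with $\|\nabla f\|_1\le\Lambda$ everywhere and a minimiser $x^*$ satisfying $\|x^*\|_1\le r$. Evaluations have 1-subgaussian noise.

(a) If every gradient is $s$-sparse, then $n$ evaluations give, with probability $1-\delta$, optimisation error and average regret at most
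$$(1+r\Lambda)\,s^{3/2}n^{-1/2}\,\mathrm{polylog}(nd/\delta).$$

(b) If instead only the entrywise $\ell_1$ norm of the Hessian is bounded (weak sparsity), the minimax error is $\Omega(n^{-1/3})$ for $d\ge n^{1/6}$.

**Scope.** For $d<s^{1+p/2}$, Theorem 1 matches the best bound known when $S$ is revealed, but we do not prove it tight. He and Zhang [9] report a lower bound matching the dense rate on the Euclidean ball, attributed to mt0-svg (2026). Applied to $s$ coordinates, it would make Theorem 1 tight for all $s$ when $p=2$ and $n$ is large. We have not checked that bound and do not use it. Running time counts real arithmetic, Gaussian draws and symmetric eigendecompositions, and the polynomial has large degree.

### Ideas and credit

The key idea of [6] is to perturb all coordinates at random, threshold their correlations with the feedback, and run a low-dimensional bandit algorithm on the selected coordinates. The curvature of the ball makes missed coordinates cheap. We run this selection continuously inside a Newton method. Two new difficulties arise.

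1. A convex loss can hide curvature in unselected coordinates. Detecting it from independent perturbations is a sparse principal component problem. We add a low-rank perturbation through a compressed sensing matrix, which reduces detection to an ordinary eigenvector computation.
2. Near the boundary of $K$ there is little room to perturb. We shrink the perturbation only after earning enough negative regret to pay for the weaker signal.

On the cube, a fixed random embedding in the spirit of [15] offers another route. Restricting to a subspace cannot work for $p<\infty$: a subspace containing the minimiser of every loss $x\mapsto x_i$ is all of $\mathbb R^d$.

The Gaussian Newton method comes from [10, 7], and restarting on negative regret appears in [4]. Lemma 9 is a variant of the regret-switching lemma of [2]. Our scalar restart test and the homogenisation in Lemma 5 have close counterparts in [9]. We prove everything we need about these devices.

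## 2. The algorithm

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|v\|_H^2=v^\top Hv$. Fix a large absolute constant $C_0$. In Sections 2–6, constants $C$ are absolute and independent of $C_0$. Set
$$L=\lceil C_0\log(nd/\delta)\rceil,\quad D=s^{1-2/p}d^{2/p},\quad R=L^4(s+\sqrt D),\quad \varepsilon=L^{-2},\quad B=\varepsilon R^2,$$
$$\tau=L^3\sqrt n,\quad \eta=\frac{\varepsilon R}{\tau\sqrt s},\quad \lambda=\frac1{LR},\quad m=sL^3,\quad\theta=n^{-20},\quad w=\theta^2.$$
We will prove $\mathrm{Reg}_n\le CLB/\eta$, where $B/\eta=L^7(s^{3/2}+\sqrt{sD})\sqrt n$. This is trivial unless $B/\eta\le n$, which we assume. Then $n\ge L^{14}s^3$, $R^2\le n$ and $\eta\le1$.

**Lipschitz reduction.** Multiply every action by $1-1/n$. The function $\tilde f_t(x)=f_t((1-1/n)x)$ is $2n$-Lipschitz on $K$ in $\|\cdot\|_p$, hence in $|\cdot|$, and $\tilde f_t\le f_t+2/n$. It extends to $\mathbb R^d$ as $\inf_{y\in K}\{\tilde f_t(y)+2n|x_S-y_S|\}$. At a cost of 2 in regret, we may therefore assume that $f_t$ is convex and $2n$-Lipschitz on $\mathbb R^d$, depends only on $x_S$, and satisfies $|f_t|\le1$ on $K$.

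**Sensing matrix.** Draw $M\in\mathbb R^{d\times m}$ with independent uniform entries $\pm m^{-1/2}$. Let $M_U$ consist of the rows indexed by $U$. The restricted isometry theorem [8, Thm. 9.2] gives $\|M_UM_U^\top-I\|\le\alpha$ for all $|U|\le k$, with probability $1-\delta'$, if $m\ge C\alpha^{-2}(k\log(ed)+\log(2/\delta'))$. Thus, with probability $1-\delta/4$,
$$\|M_UM_U^\top-I\|\le1/L\qquad\text{whenever }|U|\le3s.\tag{1}$$
We condition on (1).

**State.** The algorithm keeps a growing *active set* $A$, initially empty. Its complement $F$ is the *frozen set*. It also keeps a margin $\gamma$, initially $1/2$.

Time is divided into *epochs*, during which $\gamma$ is constant. An epoch consists of steps $t=1,2,\dots$. A *real* step uses one round of the game, and a *virtual* step uses none. Let $A_t,F_t$ be the sets at the start of step $t$.

At the start of an epoch put
$$\sigma=\frac{(\gamma/d)^{1/p}}{2\sqrt L},\qquad\mu_1=0,\qquad\nu=0.$$
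Let $P_1$ be diagonal, with entries $1$ on $A_1$ and $\sigma^{-2}$ on $F_1$. For $W=(Z,\zeta)\in\mathbb R^d\times\mathbb R^m$ define
$$X_t(W)=\mu_t+P_t^{-1/2}\big(Z+(M\zeta)_{F_t}\big).$$
We identify $v\in\mathbb R^d$ with $(v,0)$. Each step has a convex loss $\ell_t$, specified below. With $W$ standard Gaussian, put
$$h_t=\ell_t\circ X_t,\qquad g_t=\mathbb E[h_t(W)W],\qquad H_t=\mathbb E[h_t(W)(WW^\top-I)].$$
These expectations are over $W$ only.

**Step $t$.**

1. Let $\beta_t=\mathbb P(\|X_t(W)_{A_t}\|_p>1-\gamma)$. Compute $\hat\beta_t\in[0,1]$ with $|\hat\beta_t-\beta_t|\le\theta/2$.

2. If $\hat\beta_t>\theta$, the step is **virtual**, and $\ell_t(x)=w(\|x_{A_t}\|_p-1+\gamma)_+$. Compute $\hat g_t$ and a symmetric $\hat H_t$ within $w\theta^2$ of $g_t$ and $H_t$ in norm. Add $w\hat\beta_t$ to $\nu$.

   Otherwise the step is **real**, and $\ell_t$ is the adversary's current loss. Draw a standard Gaussian $W_t=(Z_t,\zeta_t)$. If $X_t(W_t)\in K$, play it and let $Y_t$ be the observation clipped to $[-L,L]$. If not, play $0$ and set $Y_t=0$. Put $\hat g_t=Y_tW_t$ and $\hat H_t=Y_t(W_tW_t^\top-I)$.

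3. **Newton update.** For $y\in\mathbb R^d$ let $v_t(y)=\big(P_t^{1/2}(y-\mu_t)\big)_{A_t}$, and define
$$\hat G_t(y)=\eta\sum_{u\le t}\langle\hat g_u,v_u(y)\rangle,\qquad \hat Q_t(y)=\|y\|_{P_1}^2+\eta\lambda\sum_{u\le t}\|v_u(y)\|_{\hat H_u}^2.$$
Let $P_{t+1}$ be the Hessian and $\mu_{t+1}$ the minimiser of $\hat\Phi_t=\hat G_t+\hat Q_t/2$.

4. **Selection**, after real steps only. The sums here are over the real steps of the current epoch.
   - Activate every $i\in F$ with $|\sum_uY_uZ_{u,i}|>\tau$.
   - Let $\hat\Gamma=\sum_uY_u(\zeta_u\zeta_u^\top-I)$, and let $\Pi$ be the orthogonal projection onto $\ker M_A$. While $F\ne\emptyset$ and $\lambda_{\max}(\Pi\hat\Gamma\Pi)>L\tau\sqrt s$, do the following. Take a unit top eigenvector $e$ and set $b=Me$. Sort $(|b_i|)_{i\in F}$ as $b_{(1)}\ge b_{(2)}\ge\cdots$. Choose $k\le\min(s,|F|)$ maximising $kb_{(k)}^2$, activate the top $k$ coordinates, and update $\Pi$.

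5. If $\hat Q_t(\mu_{t+1})\ge R^2$, end the epoch and **reset** $\gamma$ to $1/2$. Otherwise, if $\eta\gamma\nu\ge16B$, end the epoch and **halve** $\gamma$.

By induction, $\mu_t$ and $\mu_{t+1}$ vanish on $F_t$. Also $P_t$ and $P_{t+1}$ are block diagonal with respect to $(A_t,F_t)$, with frozen block $\sigma^{-2}I$.

**Safeguard.** The algorithm aborts, and plays $0$ thereafter, if some $P_{t+1}$ is not positive definite, if more than $(n+1)L$ epochs begin, or if the following fails at the start of a step:
$$|A_t|\le2s,\qquad\gamma\ge n^{-2},\qquad\tfrac12I\preceq P_t\preceq\theta^{-3}I,\qquad|\mu_t|\le n.\tag{2}$$

Step 5 ensures $\eta\gamma\nu\le17B$, so $\nu\le17n^3$. Each virtual step adds at least $w\theta$ to $\nu$. Hence, in each epoch,
$$w\cdot\#\{\text{virtual steps}\}\le17n^3/\theta.\tag{3}$$
The total number of steps is therefore polynomial.

The quantities approximated in steps 1 and 2 are Gaussian integrals of known functions with polynomially bounded variance. Median-of-means sampling computes all of them in polynomial time, with total failure probability at most $\delta/4$. By coupling with a process that replaces inaccurate values by exact ones, we may assume the tolerances always hold.

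## 3. Concentration

Gaussian integration by parts gives $g_t=\mathbb E\nabla h_t(W)$ and $H_t=\mathbb E[\nabla h_t(W)W^\top]$. The matrix $H_t$ is the Hessian at $0$ of the convex function $v\mapsto\mathbb Eh_t(v+W)$, so $H_t\succeq0$.

By (1) and (2), $h_t$ is $4n$-Lipschitz in a real step. In a virtual step it is $2w$-Lipschitz, so $|g_t|,\|H_t\|\le2w$.

**Lemma 4.** In a real step, conditionally on the past,
$$\big\|\mathbb E[Y_t\mid W_t]-h_t(W_t)\big\|_{L^2}\le n^{-2},\qquad\|h_t\|_{L^2}\le2,\qquad|g_t|\le2,\qquad\|H_t\|\le3.$$
The expected incurred loss is within $n^{-2}$ of $\mathbb Eh_t$.

*Proof.* Suppose $\|Z\|_\infty,\|M\zeta\|_\infty\le\sqrt L$. Then the frozen part of $X_t$ has $\ell_p$ norm at most $\gamma^{1/p}$. If the active part has norm at most $1-\gamma$, then $X_t\in K$. Since the rows of $M$ are unit vectors,
$$\mathbb P(X_t\notin K)\le2\theta+4de^{-L/2}\le3\theta.$$
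Also $|h_t|\le1+2n|(X_t)_S|$, so $\|h_t\|_{L^4}\le Cn^2$. Hence $\|h_t\mathbf 1\{X_t\notin K\}\|_{L^2}\le Cn^{-3}$. On $\{X_t\in K\}$ we have $|h_t|\le1$, and clipping changes the conditional mean by at most $e^{-L}$. The bounds on $g_t$ and $H_t$ follow by Cauchy–Schwarz. ∎

In the next lemma only, $t$ indexes rounds of the game before any abort.

**Lemma 5.** With probability at least $1-\delta/2$, the following hold for every interval $J$ of rounds.

(a) Every $\|W_t\|_\infty\le\sqrt L$, and the total incurred loss is at most $\sum_t\mathbb Eh_t+\tau$.

(b) $\|\sum_{t\in J}(\hat g_t-g_t)\|_\infty\le\tau$.

(c) The $\zeta\zeta$ block of $\sum_{t\in J}(\hat H_t-H_t)$ has norm at most $\tau\sqrt s$.

(d) For every $2s$-sparse $y$, with $V^2=\max\{1+|y|^2,\max_{t\in J}|v_t(y)|^2\}$,
$$\Big|\sum_{t\in J}\langle\hat g_t-g_t,v_t(y)\rangle\Big|\le\tfrac12\tau\sqrt s\,V,\qquad\Big|\sum_{t\in J}v_t(y)^\top(\hat H_t-H_t)v_t(y)\Big|\le\tfrac12\tau\sqrt s\,V^2.$$

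*Proof.* Part (a) follows from Gaussian tails, Azuma's inequality and Lemma 4.

For predictable vectors $e_t$ with $|e_t|\le1$, the variables $\langle\hat g_t,e_t\rangle$ and $e_t^\top\hat H_te_t$ have conditional subexponential norm at most $CL$. By Lemma 4 their biases are at most $2n^{-2}$. For $1\le u\le n$, the martingale Bernstein inequality gives, with probability $1-4e^{-u}$,
$$\Big|\sum_J\langle\hat g_t-g_t,e_t\rangle\Big|+\Big|\sum_Je_t^\top(\hat H_t-H_t)e_t\Big|\le CL\sqrt{nu}.\tag{4}$$
For (b), take $u=L$ and a union bound over coordinates and intervals. For (c), take $u=4m$ and a $1/4$-net of the sphere in $\mathbb R^m$.

For (d), define $v_t(y,c)=(P_t^{1/2}(y-c\mu_t))_{A_t}$. By (2), this linear map has norm at most $\theta^{-2}$. By homogeneity it suffices to treat unit vectors $q=(y,c)$ with $y$ being $2s$-sparse, and $V=\max\{1,\max_J|v_t(q)|\}$.

Take a $\theta^3$-net of these vectors. For each net point, each interval, and each power of two $\rho\in[1,2\theta^{-2}]$, apply (4) to
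$$e_t=\rho^{-1}v_t(q)\mathbf 1\{|v_t(q)|\le\rho\}.$$
There are at most $\exp(Cs\log(nd))$ cases, so $u=sL$ suffices. Choosing $\rho\in[V,2V)$ proves (d) on the net, with $CL^{3/2}\sqrt{sn}$ in place of $\tau\sqrt s/2$.

Moving to the nearest net point changes each $v_t$ by at most $\theta$. By (a), the active blocks of the estimation errors have norm at most $CsL^2$. So each sum changes by at most $V$. ∎

From now on we work on this event, and the argument is deterministic. Fix an epoch that starts without aborting, and let $1,\dots,T$ be its steps. Let $H_t^A$ and $H_t^F$ be the $A_t\times A_t$ and $F_t\times F_t$ blocks of $H_t$, padded with zeros to $d\times d$ matrices.

## 4. Selection

**Lemma 6.** At all times $|A|\le2s$. For every $z$ supported on $S\cap F_1$,
$$\Big|\sum_t\langle g_t,z_{F_t}\rangle\Big|\le3\tau\sqrt s\,|z|,\qquad\eta\lambda\sum_t\|z_{F_t}\|_{H_t}^2\le|z|^2.\tag{5}$$
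Moreover, $\eta\sum_t(\operatorname{tr}H_t-\operatorname{tr}H_t^A)\le B$.

*Proof.* The function $h_t$ does not depend on $Z_i$ for $i\in F_t\setminus S$. In a virtual step it depends only on $Z_{A_t}$. By the chain rule, the $\zeta\zeta$ block of $H_t$ is $M^\top H_t^FM$. Lemma 5(c) therefore gives
$$\|\hat\Gamma-\Gamma\|\le\tau\sqrt s,\qquad\text{where }\Gamma=\sum_uM^\top H_u^FM,$$
and the range of $\Gamma$ lies in the row space of $M_S$.

*Size of $A$.* We show inductively that at least half of each activated batch lies in $S$. This gives $|A\setminus S|\le|A\cap S|\le s$. By Lemma 5(b), the first test activates only elements of $S$.

Consider one iteration of the second test. Put $U=S\cup A$, so $|U|\le2s$. If $\alpha$ is the top eigenvalue, then $e=\alpha^{-1}\Pi\Gamma e+e'$ with $|e'|\le1/L$. The vector $\Pi\Gamma e$ lies in the row space of $M_U$. Hence
$$e=M_U^\top c+e',\qquad\text{with }0.9\le|c|\le1.1\text{ by (1)}.$$
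Since $b_A=0$, (1) gives $|b_{S\setminus A}|=|b_U|\ge1/2$. By the choice of $k$,
$$\tfrac14\le\sum_{j\le\min(s,|F|)}b_{(j)}^2\le kb_{(k)}^2(1+\log s),$$
so $b_{(k)}^2\ge1/(kL)$.

Let $E$ be the part of the batch outside $S$. It is disjoint from $U$, and $|E\cup U|\le3s$. So (1) gives
$$|b_E|\le\|M_EM_U^\top\|\,|c|+\|M_E\|\,|e'|\le4/L.$$
Thus $|E|\le16k/L\le k/2$.

*Linear term.* If $i\in F_t$, then $i$ survived all earlier tests. By Lemmas 4 and 5(b), $|\sum_{u\le t}g_{u,i}|\le2\tau+2\le3\tau$. Apply this at the last step at which $i$ is frozen, and use $\|z\|_1\le\sqrt s|z|$.

*Quadratic terms.* Put $\kappa=3L\tau\sqrt s$, so that $\eta\kappa=3R/L$. We claim that
$$\sum_{u\le t}\|q\|_{H_u}^2\le\kappa|q|^2\qquad\text{for all $q$ supported on }S\cap F_t.\tag{6}$$
Let $U=S\cup A_t$. By (1) there is $\zeta$ such that $M\zeta$ agrees with $q$ on $U$ and $|\zeta|^2\le2|q|^2$. In particular $\zeta\in\ker M_{A_t}$. The second test had terminated before step $t$, so with $\Gamma$ summed over $u<t$,
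$$\sum_{u<t}\|q\|_{H_u}^2=\zeta^\top\Gamma\zeta\le2(L+1)\tau\sqrt s\,|q|^2.$$
Adding $\|q\|_{H_t}^2\le3|q|^2$ proves (6).

Applying (6) to coordinate vectors gives $\sum_t\operatorname{tr}H_t^F\le s\kappa$. By (1), $\operatorname{tr}(M^\top H_t^FM)\le2\operatorname{tr}H_t^F$. The trace claim follows because $3\eta s\kappa\le B$.

For the second inequality in (5) we use the Rademacher–Menshov decomposition. List $S\cap F_1$ so that every $S\cap F_t$ is an initial segment. Let $j=1+\lfloor\log_2s\rfloor$. Every initial segment is a disjoint union of at most $j$ dyadic intervals $E$ of the list, and each coordinate lies in at most $j$ such intervals. By Cauchy–Schwarz and (6),
$$\sum_t\|z_{F_t}\|_{H_t}^2\le j\sum_E\ \sum_{t:E\subseteq F_t}\|z_E\|_{H_t}^2\le j^2\kappa|z|^2.$$
Finally, $\eta\lambda j^2\kappa=3j^2/L^2\le1$. ∎

## 5. The Newton iterates

Define $G_t,Q_t,\Phi_t$ as in step 3, with $g_u,H_u$ in place of their estimates and the same maps $v_u$. Let $\bar P_{t+1}$ be the Hessian of $\Phi_t$, so $\bar P_1=P_1\succeq I$. Both $Q_t$ and $\bar P_t$ are nondecreasing in $t$. Since $Q_t$ is the squared norm of an affine map,
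$$\|y-y'\|_{\bar P_{t+1}}^2\le2Q_t(y)+2Q_t(y'),\qquad Q_t(y')\le2Q_t(y)+2\|y-y'\|_{\bar P_{t+1}}^2.\tag{7}$$

**Lemma 7.** The algorithm does not abort within the epoch. For every $t\le T$ and every $y$ supported on $A_t$,
$$(1-2\varepsilon)\bar P_{t+1}\preceq P_{t+1}\preceq(1+2\varepsilon)\bar P_{t+1},\qquad Q_{t-1}(\mu_t)\le2R^2,\tag{8}$$
$$\max_{u\le t}|v_u(y)|^2\le4Q_t(y)+8R^2,\tag{9}$$
$$|\hat G_t(y)-G_t(y)|,\ |\hat Q_t(y)-Q_t(y)|\le8\varepsilon\big(Q_t(y)+R^2\big).\tag{10}$$
Moreover, $\eta\sum_t\operatorname{tr}H_t\le5B$ and $-B\le\min\hat\Phi_t\le0$.

*Proof.* We use induction on $t$. The hypothesis is that $P_u\preceq2\bar P_u$ and $Q_{u-1}(\mu_u)\le2R^2$ for all $u\le t$. It holds for $t=1$.

Put $V^2=\max\{1+|y|^2,\max_{u\le t}|v_u(y)|^2\}$. By (3), the errors in the virtual estimates have total norm at most $17n^3\theta\le1$. With Lemma 5(d), this gives
$$|\hat G_t(y)-G_t(y)|\le\varepsilon RV,\qquad|\hat Q_t(y)-Q_t(y)|\le\varepsilon V^2.\tag{11}$$
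Replace $y$ by $cy$ in the second inequality, divide by $c^2$, and let $c\to\infty$. We obtain
$$|y^\top(P_{t+1}-\bar P_{t+1})y|\le\varepsilon\max_{u\le t}\|y\|_{P_u}^2\le2\varepsilon\|y\|_{\bar P_{t+1}}^2.$$
The two matrices agree outside the active block, so the first part of (8) follows. In particular $P_{t+1}\succeq I/2$.

By (7),
$$|v_u(y)|^2\le2\|y-\mu_u\|_{\bar P_u}^2\le4Q_t(y)+8R^2.$$
This is (9). The same bound holds for $V^2$, so (11) gives (10).

If the epoch continues, then $\hat Q_t(\mu_{t+1})<R^2$. By (10), $Q_t(\mu_{t+1})\le2R^2$, and hence $|\mu_{t+1}|\le n$.

It remains to bound $\|P_{t+1}\|$. We have
$$\bar P_{u+1}-\bar P_u=\eta\lambda P_u^{1/2}H_u^AP_u^{1/2}.$$
Here $P_u^{1/2}H_u^AP_u^{1/2}$ is a block of $\mathbb E[\nabla\ell_u(X_u)Z^\top]P_u^{1/2}$, so its norm is at most $\operatorname{Lip}(\ell_u)\|P_u\|^{1/2}$. By (3), the Lipschitz constants sum to at most $18n^3/\theta$. Also $\|P_1\|\le4LD/\gamma\le n^3$. Therefore
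$$\|\bar P_{t+1}\|\le n^3+18n^3\theta^{-1}\sqrt{2\|\bar P_{t+1}\|},$$
which gives $\|\bar P_{t+1}\|\le\theta^{-3}/2$. This completes the induction and verifies (2).

*Trace.* Use $\det(I+N)\ge1+\operatorname{tr}N$ for $N\succeq0$, together with $\bar P_t\preceq2P_t$ and $\eta\lambda\operatorname{tr}H_t^A\le6s\eta\lambda\le1$. These give
$$\log\det\bar P_{t+1}-\log\det\bar P_t\ge\tfrac14\eta\lambda\operatorname{tr}H_t^A.$$
Only a block of size at most $2s$ changes during the epoch, so the total increase is at most $2s\log\theta^{-3}\le sL$. Thus $\eta\sum_t\operatorname{tr}H_t^A\le4sL^2R\le4B$. Lemma 6 bounds the rest of the trace.

*Minimum value.* At $\mu_t$, the function $\hat\Phi_t$ has value $\min\hat\Phi_{t-1}$ and gradient $\eta P_t^{1/2}(\hat g_t)_{A_t}$. By (8), $P_{t+1}\succeq P_t/2$. So
$$0\le\min\hat\Phi_{t-1}-\min\hat\Phi_t\le\eta^2|(\hat g_t)_{A_t}|^2.$$
Real steps contribute at most $2\eta^2nsL^3\le B/2$ in total. Each virtual step contributes at most $9w^2$, and by (3) these sum to at most $1$. Since $\min\hat\Phi_0=0$, the claim follows. ∎

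**Lemma 8.** Let $y^*$ minimise $\Psi=G_T+Q_T$ over $\mathbb R^d$. Then $|2\lambda v_t(y^*)|\le11/L$ for all $t\le T$, and
$$\Psi(y^*)\ge-13B+\tfrac1{16}R^2\,\mathbf 1\{\text{the epoch ends in a reset}\}.$$

*Proof.* The minimiser is supported on $A_T$. Since $\Psi=\Phi_T+Q_T/2$, Lemma 7 gives
$$\Psi(y^*)\ge\hat\Phi_T(y^*)+\tfrac14Q_T(y^*)-12B\ge\tfrac12\|y^*-\mu_{T+1}\|_{P_{T+1}}^2+\tfrac14Q_T(y^*)-13B.\tag{12}$$
By (7) and (8), the right side is at least $Q_T(\mu_{T+1})/8-13B$. At a reset, (10) gives $Q_T(\mu_{T+1})\ge R^2/2$. This proves the lower bound.

Since $v_T(\mu_T)=0$, we have $\hat\Phi_T(\mu_T)\le0$ and $Q_T(\mu_T)\le2R^2$. By (10),
$$\Psi(y^*)\le\Psi(\mu_T)\le R^2+36B.$$
Then (12) gives $Q_T(y^*)\le5R^2$, and (9) gives $|v_t(y^*)|^2\le28R^2$. ∎

## 6. Proof of Theorem 1

**Lemma 9.** Let $h$ be convex and $\Lambda$-Lipschitz, and let $W$ be standard Gaussian. Put $g=\mathbb E\nabla h(W)$ and $H=\mathbb E[\nabla h(W)W^\top]$. Given vectors $v,a$ with $|a|\le11/L$, define
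$$\mathcal T=h(W)+\langle\nabla h(W),v-W\rangle,\qquad\omega=1+\operatorname{clip}_{[-1/2,1/2]}\langle a,W\rangle.$$
Then $\mathbb E\omega=1$ and
$$\mathbb Eh+\langle g+Ha,v\rangle\le\mathbb E[\omega\mathcal T]+\tfrac32\operatorname{tr}H+\Lambda|v|e^{-L}.$$

*Proof.* Symmetry gives $\mathbb E\omega=1$. Let $b=h(0)-h(W)+\langle\nabla h(W),W\rangle$. By convexity $b\ge0$, and
$$\mathbb Eb=h(0)-\mathbb Eh+\operatorname{tr}H,\qquad\mathcal T=h(0)-b+\langle\nabla h(W),v\rangle.$$
Using $\omega\le3/2$ and $h(0)\le\mathbb Eh$,
$$h(0)-\mathbb E[\omega b]\ge\mathbb Eh-\tfrac32\operatorname{tr}H.$$
Without clipping, $\mathbb E[\omega\langle\nabla h(W),v\rangle]$ would equal $\langle g+Ha,v\rangle$. Clipping changes it by at most
$$\Lambda|v|\,\mathbb E\big(|\langle a,W\rangle|-\tfrac12\big)_+\le\Lambda|v|e^{-L^2/968}\le\Lambda|v|e^{-L}.\qquad∎$$

Fix $x\in K$ supported on $S$. Define the regret of the epoch by
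$$\mathcal R(x)=\sum_{t\text{ real}}\big(\mathbb Eh_t-\ell_t(x)\big).$$
Let $\Delta$ and $\Delta'$ be the values of $1-\|x_A\|_p$ at the start and at the end of the epoch. Thus $0\le\Delta'\le\Delta\le1$.

**Lemma 10.**
$$\eta\mathcal R(x)\le CB+\frac{B\Delta}{\gamma}-\frac{4B\Delta'}{\gamma}\mathbf 1\{\text{halving}\}-\frac{R^2}{16}\mathbf 1\{\text{reset}\}.$$

*Proof.* Put
$$z=x_{F_1}/\sigma,\qquad\bar v_t=v_t(x)+z_{F_t},\qquad a_t=2\lambda v_t(y^*).$$
Then $X_t(\bar v_t)=x$. By Lemma 8, we may apply Lemma 9 to $(h_t,\bar v_t,a_t)$. That lemma is deterministic, so it does not matter that $a_t$ depends on later steps.

In a real step, convexity gives $\mathcal T\le\ell_t(x)$, so $\mathbb E[\omega\mathcal T]\le\ell_t(x)$.

In a virtual step, $\mathbb Eh_t\ge0$. On the event $\|X_t(W)_{A_t}\|_p>1-\gamma$, the tangent plane of the norm gives
$$\mathcal T\le w(\|x_{A_t}\|_p-1+\gamma)\le w(\gamma-\Delta').$$
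Off this event, $\mathcal T=0$ almost surely. Both $\omega$ and $\beta_t/\hat\beta_t$ lie in $[1/2,3/2]$, so
$$\mathbb E[\omega\mathcal T]\le w\hat\beta_t\big(\tfrac94\gamma-\tfrac14\Delta'\big).$$

By (2) and (3), the clipping errors sum to at most $n^Ce^{-L}\le1$. Sum over the steps, using the trace bound of Lemma 7 and $\eta\gamma\nu\le17B$. This gives
$$\eta\mathcal R(x)\le CB-\tfrac14\eta\nu\Delta'-\eta\sum_t\langle g_t+H_ta_t,\bar v_t\rangle.\tag{13}$$

*Active part.* Expanding $\langle\nabla\Psi(y^*),x-y^*\rangle=0$ gives
$$\begin{aligned}\eta\sum_t\langle g_t+H_ta_t,v_t(x)\rangle&=\Psi(y^*)+Q_T(y^*)-2x^\top P_1y^*\\&\ge\Psi(y^*)+\eta\lambda\sum_t\|v_t(y^*)\|_{H_t}^2-\|x\|_{P_1}^2.\end{aligned}$$
Here $\|x\|_{P_1}^2\le s+|z|^2$.

*Frozen part.* By (5),
$$\eta\sum_t\langle g_t,z_{F_t}\rangle\ge-3\varepsilon R|z|\ge-B-|z|^2.$$
Since $H_t\succeq0$, (5) also gives
$$\eta\sum_t\langle H_ta_t,z_{F_t}\rangle\ge-\eta\lambda\sum_t\|v_t(y^*)\|_{H_t}^2-|z|^2.$$
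When we add the last three displays, the curvature terms cancel:
$$\eta\sum_t\langle g_t+H_ta_t,\bar v_t\rangle\ge\Psi(y^*)-2B-3|z|^2.\tag{14}$$

*Curvature of the ball.* Let $u=\|x_{F_1}\|_p/\gamma^{1/p}$. For finite $p$,
$$\gamma u^p\le1-(1-\Delta)^p\le p\Delta,\qquad\text{so}\qquad u^2\le1+\tfrac2pu^p\le1+2\Delta/\gamma.$$
For $p=\infty$ the last bound is trivial. Hölder's inequality gives $|z|^2\le4LDu^2$. Hence $3|z|^2\le B(1+\Delta/\gamma)$.

Insert this, (14) and Lemma 8 into (13). At a halving, $\eta\nu\ge16B/\gamma$. ∎

**Conclusion.** Call the epochs between two resets a *run*.

Suppose an epoch ends in a halving. Take $x=0$ in Lemma 10. Then $\Delta=\Delta'=1$ and $\mathcal R(0)\ge-3n$, so $1/\gamma\le C+n\eta/B\le2n$. Thus $\gamma$ never falls below $1/(4n)$, and a run has at most $L$ epochs.

Now sum Lemma 10 over a run, for any $x$. The first epoch has $\gamma=1/2$, so its term $B\Delta/\gamma$ is at most $2B$. Every later epoch starts with the preceding epoch's $\Delta'$ and half its $\gamma$. Its term $B\Delta/\gamma$ is therefore absorbed by the preceding halving term. Since $R^2=L^2B$,
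$$\eta\sum_{\text{epochs of the run}}\mathcal R(x)\le CLB-\tfrac1{16}L^2B\,\mathbf 1\{\text{the run ends in a reset}\}.$$
For large $C_0$, this is negative for every completed run. In particular each completed run contains a real step, so there are at most $n+1$ runs. With Lemmas 6 and 7, this shows that the algorithm never aborts.

Only the final run can contribute positive regret. Comparators supported on $S$ suffice, because $f_t(x)=f_t(x_S)$. By Lemma 5(a) and the Lipschitz reduction,
$$\mathrm{Reg}_n\le2+\tau+CLB/\eta.$$
The total failure probability is at most $\delta/4+\delta/4+\delta/2$. ∎

## 7. Proof of Theorem 2

Take $s$ disjoint blocks of $k=\lfloor d/s\rfloor\ge d/(2s)$ coordinates each. For each block $b$, draw independently and uniformly a coordinate $i_b$ in the block, a sign $\chi_b$, and a bit $o_b\in\{0,1\}$. Put
$$f(x)=-\alpha\sum_bo_b\chi_bx_{i_b},\qquad\alpha=\min\Big\{s^{1/p-1},\ \frac{d^{1/p}}{6\sqrt n}\Big\}.$$
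Then $|f|\le1$ on $K$. With $N=\sum_bo_b$, we have $-\min_Kf\ge\alpha Ns^{-1/p}$, and the right side has mean $\alpha s^{1-1/p}/2$.

Let $\bar x=n^{-1}\sum_tx_t$, $U_b=\chi_b\bar x_{i_b}$ and $\mathcal E_b=\sum_t\sum_{i\in b}x_{t,i}^2$. By Hölder's inequality,
$$\sum_bU_b^2\le s^{1-2/p},\qquad\sum_b\mathcal E_b\le nd^{1-2/p}.$$

Fix $b$. Let $\mathbb P_j$ be the joint law, given $o_b=j$, of the history and all parameters other than $o_b$. Under $\mathbb P_0$, the pair $(i_b,\chi_b)$ is independent of the history. Hence $\mathbb E_0U_b=0$, and the chain rule gives
$$\mathrm{KL}(\mathbb P_0\|\mathbb P_1)=\frac{\alpha^2}{2k}\mathbb E_0\mathcal E_b\le\frac{\alpha^2}{k}\mathbb E\mathcal E_b.$$
By Cauchy–Schwarz and $\int(\sqrt{d\mathbb P_0}-\sqrt{d\mathbb P_1})^2\le\mathrm{KL}(\mathbb P_0\|\mathbb P_1)$,
$$\mathbb E[o_bU_b]=\tfrac12(\mathbb E_1U_b-\mathbb E_0U_b)\le\sqrt{\mathbb EU_b^2\cdot\mathrm{KL}(\mathbb P_0\|\mathbb P_1)}.$$
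Summing over $b$ and using Cauchy–Schwarz again,
$$\sum_b\mathbb E[o_bU_b]\le\alpha\sqrt{2n}\,s^{1-1/p}d^{-1/p}\le\tfrac14s^{1-1/p}.$$
The regret averaged over the prior is therefore at least $n\alpha s^{1-1/p}/4$, which proves the theorem. ∎

## 8. Proof of Theorem 3

**(a)** The support of $\nabla f(x)$ may depend on $x$. We first show that the union of these supports has at most $s$ elements.

Suppose not. Then a generic convex combination $g$ of finitely many suitable gradients has more than $s$ nonzero entries. Averaging the corresponding tangent inequalities shows that $f(x)-\langle g,x\rangle$ is bounded below. Let $y_\alpha$ minimise $f(x)-\langle g,x\rangle+\alpha|x|^2$. Comparison with $x=0$ shows that $\alpha|y_\alpha|^2$ is bounded. Hence
$$\nabla f(y_\alpha)=g-2\alpha y_\alpha\longrightarrow g\qquad(\alpha\downarrow0).$$
A limit of $s$-sparse vectors is $s$-sparse, which is a contradiction. So $f$ depends on at most $s$ coordinates.

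Query $0$ once and call the answer $y_0$. With probability $1-\delta/2$, the function
$$x\longmapsto\frac{f(rx)-y_0}{r\Lambda+\sqrt{2\log(4/\delta)}}$$
maps $[-1,1]^d$ into $[-1,1]$. The cube contains $x^*/r$. Theorem 1 with $p=\infty$ bounds the average regret. By convexity, the same bound holds for the error of the average query point.

**(b)** We use a rescaled hypercube construction of the standard kind; compare [13]. Fix a smooth odd function $\psi$ supported in $[-1,1]$, with $\psi'(0)>0$ and $|\psi|,|\psi'|,|\psi''|\le1/10$. Put $k=\lceil n^{1/6}\rceil$, and for $\chi\in\{\pm1\}^k$ define
$$\phi(u)=\tfrac12\sqrt{1+u^2}-k^{-2}\psi(ku),\qquad f_\chi(x)=\frac1k\sum_{i\le k}\phi(\chi_ix_i).$$
Then $|\phi'|\le1$ and $0<\phi''\le1$, and $\phi$ has its minimiser in $(0,1/k)$. So the gradient, the Hessian and a minimiser of $f_\chi$ all have $\ell_1$ norm at most 1.

We have $\phi(t/k)-\phi(0)\le k^{-2}(t^2/4-\psi(t))$. Taking a small fixed $t>0$ gives a constant $c>0$ such that
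$$\phi(u)\ge\phi(0)\ge\min\phi+ck^{-2}\qquad\text{for all }u\le0.$$

Flipping one sign changes $f_\chi$ by at most $k^{-3}/5$ everywhere. With standard Gaussian noise, the two laws of the history then have divergence at most $nk^{-6}/50\le1/50$. By Pinsker's inequality, for uniform $\chi$ any output $\hat x$ satisfies $\mathbb P(\chi_i\hat x_i\le0)\ge0.45$ for each $i\le k$. The expected error is thus at least $0.45\,ck^{-2}=\Omega(n^{-1/3})$. ∎
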